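\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}_k}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{A short proof of Poissonian correlations for $n^{\alpha}$ mod 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Technau and Yesha showed that, for each $k\ge2$, the $k$-level correlation function of $(\{n^\alpha\})_{n\ge1}$ is Poissonian for almost every $\alpha>4k^2-4k-1$. We give a short proof from Poisson summation and one-variable calculus. A finite difference operator which isolates the leading term of a phase replaces the Vandermonde matrices and higher order van der Corput estimates, and makes the classification of degenerate phases unnecessary. One further lemma widens the range to $\alpha>4k^2-6k+2$.
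\end{abstract}

\maketitle

\section{Introduction}

A sequence $(\vartheta_n)_{n\ge1}$ of real numbers is \emph{equidistributed modulo one} if, for every interval in $[0,1]$, the proportion of $n\le N$ with $\{\vartheta_n\}$ in that interval tends to its length. By theorems of Fej\'er and Csillag (see \cite{KN}), the sequence $\vartheta_n=n^\alpha$ has this property for every non-integer $\alpha>0$. The finer arrangement of the first $N$ points, at distances of order $1/N$, is recorded by the correlation functions.

\subsection{The pair correlation function}

The pair correlation of $(\vartheta_n)$ is called Poissonian if, for each $s>0$, the number of pairs $1\le m\ne n\le N$ with $\vartheta_m-\vartheta_n$ within $s/N$ of an integer is asymptotic to $2sN$. Rudnick and Sarnak \cite{RS} established this for almost all dilates of $(n^r)$, where $r\ge2$ is an integer, by estimating a variance. When the random parameter is the exponent, the phases in the variance are no longer linear in that parameter. Technau and Yesha \cite{TY} overcame this difficulty and treated $(n^\alpha)$ for almost every $\alpha>7$. Using moments of the zeta function and exponent pairs, Shubin \cite{Sh} has since reached almost every $\alpha\in(0,3/5)\cup(3,\infty)$.

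\subsection{Higher order correlation functions}

Fix $k\ge2$. Write $\X(N)$ for the set of $\bx\in\{1,\dots,N\}^k$ with distinct entries, and put
\[
\Delta(\bx,\alpha):=(x_1^\alpha-x_2^\alpha,\dots,x_{k-1}^\alpha-x_k^\alpha).
\]

\begin{defn}
For continuous, compactly supported $f:\R^{k-1}\to\R$, let
\[
R_k(f,\alpha,N):=\frac1N\sum_{\bx\in\X(N)}\ \sum_{\bm\in\Z^{k-1}}f\bigl(N(\Delta(\bx,\alpha)-\bm)\bigr).
\]
The $k$-level correlation function of $(\{n^\alpha\})_{n\ge1}$ is \emph{Poissonian} if $R_k(f,\alpha,N)\to\int f$ as $N\to\infty$ for every $f\in C_c^\infty(\R^{k-1})$.
\end{defn}

Poissonian correlations of all orders are known for almost all dilates of lacunary integer sequences \cite{RZ}. For almost all geometric progressions they were obtained in \cite{ABTY} by the method of \cite{TY}. For sequences of polynomial growth and a given $k$, Lutsko and Technau \cite{LT} treat sufficiently small exponents, while Lutsko, Rome and Technau \cite{LRT} treat almost all dilates of sufficiently large integer powers.

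\subsection{Main results}

Our purpose is to give a simple proof of the following theorem.

\begin{thm}[Technau and Yesha \cite{TY}]\label{thm:main}
For each $k\ge2$ and almost every $\alpha>4k^2-4k-1$, the sequence $(\{n^\alpha\})_{n\ge1}$ has Poissonian $k$-level correlation function.
\end{thm}

As in \cite{TY}, it is deduced from a mean square estimate. For $\J=[A,A+1]$ and $C_k(N):=N^{-k}\#\X(N)$, set
\[
\Var(f,N):=\int_\J\Bigl(R_k(f,\alpha,N)-C_k(N)\int f\Bigr)^2\dd\alpha .
\]

\begin{thm}[\cite{TY}]\label{thm:var}
If $k\ge2$ and $A>4k^2-4k-1$, then there is $\rho>0$ such that $\Var(f,N)=O(N^{-\rho})$ for every $f\in C_c^\infty(\R^{k-1})$.
\end{thm}

Both theorems are proved in \S\S\ref{sec:prelim}--\ref{sec:ae}. The method also gives a little more.

\begin{thm}\label{thm:wider}
Theorems \ref{thm:main} and \ref{thm:var} remain true with $4k^2-6k+2$ in place of $4k^2-4k-1$.
\end{thm}

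For $k=2$, the resulting almost everywhere statement is contained in \cite{Sh}. For $k\ge3$ it appears to be new, although Shubin remarks that his method is likely to improve these ranges too. Theorem \ref{thm:wider} is proved in \S\ref{sec:wider}, on which nothing else depends.

\section{Outline of the argument}

We keep the framework of \cite{RS,TY}. Poisson summation bounds the variance by oscillatory integrals, and a power saving in the variance gives almost everywhere convergence. The work lies in estimating and summing the integrals, whose phases are sums of at most $2k$ terms $ux^\alpha$.

In \cite{TY}, and again in \cite{ABTY}, a Vandermonde matrix is inverted to show that at each point one of the first $2k$ derivatives of the phase is large. This ``repulsion principle'' is then combined with a variant of the higher order van der Corput lemma. It is applied to phases with distinct bases $x$ and nonzero coefficients $u$, so the phases are first sorted by their coincidences and vanishing coefficients. In \cite{TY} this takes eight sets of indices.

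We replace these steps by two observations.
\begin{enumerate}
\item The operator $F(\alpha)\mapsto x^{-h}F(\alpha+h)-F(\alpha)$ annihilates $x^\alpha$ and at most doubles the supremum norm. A product of such operators removes every term of the phase except the leading one. Hence the \emph{first} derivative cannot stay small for long, and one integration by parts suffices.
\item The resulting bound involves only the leading term and the gap below its base. The other terms may coincide or vanish. To sum over pairs of phases, we therefore only need to find the highest term in which they differ.
\end{enumerate}

The operators in (1) are classical in Prony's method and in Tur\'an's power sum method \cite{Tu}. Bounding an oscillatory integral through the set where the first derivative is small is also standard; see \cite{CCW}, and \cite{Ro} for the use of divided differences.

\section{Preliminaries}\label{sec:prelim}

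\subsection{Notation}

We fix $k\ge2$, $A\ge1$ and a small $\epsilon>0$, and put
\[
d:=2k,\qquad H:=N^{1+\epsilon},\qquad I(\phi):=\int_\J e(\phi(\alpha))\dd\alpha,
\]
where $e(y)=e^{2\pi iy}$. Implied constants may depend on $k$, $A$, $\epsilon$ and $f$. A \emph{power sum with $r$ terms} is a function $\alpha\mapsto\sum_{i\le r}c_iz_i^\alpha$ with real \emph{coefficients} $c_i$ and positive \emph{bases} $z_i$. Zero coefficients and repeated bases are allowed.

\subsection{A tool from harmonic analysis}

We need only the first derivative test, in the following form.

\begin{lem}\label{lem:first}
Let $\phi$ be a power sum with $d$ terms, and let $\ell,\lambda>0$. If every closed subinterval of $\J$ of length $\ell$ contains a point where $|\phi'|\ge\lambda$, then $I(\phi)\ll\ell+\lambda^{-1}$.
\end{lem}

\begin{proof}
A power sum $F$ with $r$ terms either vanishes identically or has at most $r-1$ real zeros. Indeed, this is clear if $F$ is a multiple of a single $w^\alpha$. Otherwise, for any base $w$ of $F$, the derivative of $w^{-\alpha}F(\alpha)$ is a nonzero power sum with $r-1$ terms, and the claim follows by induction and Rolle's theorem.

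Applying this to $\phi'$ and $\phi''$, we cut $\J$ into fewer than $2d$ intervals on which $\phi'$ is monotone and does not change sign. An interval of length at most $\ell$ contributes at most $\ell$. From any other interval, remove a piece of length $\ell$ at the end where $|\phi'|$ is smaller. On the remainder $[p,q]$ we have $|\phi'|\ge\lambda$, so integration by parts gives
\[
2\pi\Bigl|\int_p^qe(\phi(\alpha))\dd\alpha\Bigr|\le\frac1{|\phi'(p)|}+\frac1{|\phi'(q)|}+\int_p^q\Bigl|\Bigl(\frac1{\phi'}\Bigr)'\Bigr|\le\frac3\lambda.\qedhere
\]
\end{proof}

\section{Isolating the leading term}

Consider power sums of the form
\begin{equation}\label{eq:form}
\phi(\alpha)=cz^\alpha+\sum_{i=1}^{d-1}c_iz_i^\alpha,\qquad c\ne0,\quad g\ge1,\quad 1\le z_i\le z-g .
\end{equation}
The next lemma takes the place of the repulsion principle of \cite{TY}.

\begin{lem}\label{lem:key}
If $\phi$ is as in \eqref{eq:form}, then $I(\phi)\ll (z/g)\,(|c|z^A)^{-1/d}$.
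\end{lem}

\begin{proof}
Put $\lambda=(|c|z^A)^{1/d}$ and $h=z/(g\lambda)$, and define
\begin{equation}\label{eq:D}
D_iF(\alpha):=z_i^{-h}F(\alpha+h)-F(\alpha).
\end{equation}
The operator $D_i$ multiplies $w^\alpha$ by $(w/z_i)^h-1$. This factor vanishes for $w=z_i$, while for $w=z$ it is at least
\[
h\log(z/z_i)\ge h(z-z_i)/z\ge 1/\lambda .
\]
As $z\ge2$, it follows that for every $a\ge A$,
\[
|D_1\cdots D_{d-1}\phi'(a)|=|c|z^a\log z\prod_{i=1}^{d-1}\bigl((z/z_i)^h-1\bigr)\ge\frac\lambda2 .
\]
Since $z_i^{-h}\le1$, the left-hand side is at most $2^{d-1}$ times the maximum of $|\phi'|$ on $[a,a+(d-1)h]$. Each such interval thus contains a point where $|\phi'|\ge2^{-d}\lambda$. Lemma \ref{lem:first} gives $I(\phi)\ll h+\lambda^{-1}\le2h$.
\end{proof}

\section{The variance}

\subsection{The variance in terms of oscillatory integrals}

For $2\le j\le k$, let $\Phi_j$ be the set of power sums $\sum_{i\le j}u_ix_i^\alpha$ with integers
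\[
1\le x_1<\dots<x_j\le N,\qquad 0<|u_i|\le H,\qquad u_1+\dots+u_j=0 .
\]

\begin{lem}\label{lem:poisson}
For $f\in C_c^\infty(\R^{k-1})$ we have
\[
\Var(f,N)\ll N^{-2}+\sum_{j=2}^kN^{-2j}\sum_{\phi,\psi\in\Phi_j}|I(\phi-\psi)| .
\]
\end{lem}

\begin{proof}
Poisson summation in $\bm$ yields
\[
R_k(f,\alpha,N)=N^{-k}\sum_{\bx\in\X(N)}\ \sum_{\bn\in\Z^{k-1}}\widehat f(\bn/N)\,e\Bigl(\sum_{i\le k}u_ix_i^\alpha\Bigr),
\]
where $\bu=(n_1,n_2-n_1,\dots,n_{k-1}-n_{k-2},-n_{k-1})$. The vector $\bu$ has sum zero and determines $\bn$. The terms with $\bn=\mathbf0$ give $C_k(N)\int f$. Those with $\|\bu\|_\infty>H$ have $\|\bn\|_\infty>H/2$, and contribute $O(N^{-1})$ by the rapid decay of $\widehat f$.

In each remaining phase, delete the terms with $u_i=0$ and sort the others by their bases. The result belongs to some $\Phi_j$, and each element of $\Phi_j$ is obtained from at most $k!\,N^{k-j}$ pairs $(\bx,\bn)$. Therefore
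\[
R_k(f,\alpha,N)-C_k(N)\int f=\sum_{j=2}^kN^{-j}\sum_{\phi\in\Phi_j}a_\phi\,e(\phi(\alpha))+O(N^{-1}),
\]
with $a_\phi\ll1$ independent of $\alpha$. Apply Cauchy--Schwarz in $j$, expand the squares and integrate.
\end{proof}

\subsection{Counting pairs of phases}

\begin{lem}\label{lem:count}
Let $2\le j\le k$. To each pair of distinct $\phi,\psi\in\Phi_j$ one can assign integers $c,z,g$, with $0<|c|\le2H$ and $1\le g<z\le N$, such that $\phi-\psi$ or $\psi-\phi$ has the form \eqref{eq:form}, and each triple $(c,z,g)$ is assigned to $O(N^{2j-3+d\epsilon}z^{d-2})$ pairs.
\end{lem}

\begin{proof}
Write $\phi=\sum u_ix_i^\alpha$ and $\psi=\sum v_iy_i^\alpha$, and let $t$ be the largest index with $(u_t,x_t)\ne(v_t,y_t)$. By symmetry assume $x_t\ge y_t$, and put $z=x_t$. Then
\[
\phi-\psi=\sum_{i\le t}(u_ix_i^\alpha-v_iy_i^\alpha).
\]
The coefficient $c$ of $z^\alpha$ is $u_t$ if $y_t<z$, and $u_t-v_t$ if $y_t=z$. In both cases $0<|c|\le2H$. Since $\phi-\psi$ vanishes at $\alpha=0$, at least one of the $2t$ bases above is smaller than $z$. Let $z-g$ be the largest such base. After padding with zero terms, $\phi-\psi$ has the form \eqref{eq:form}.

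Now fix $t,c,z,g$. The common bases $x_i=y_i$ with $i>t$ can be chosen in at most $N^{j-t}$ ways. The other $2t$ bases are at most $z$, one of them equals $z$, and another equals $z-g$. This leaves $O(z^{2t-2})$ choices for them.

Given the bases, the vector $(\bu,\bv)\in\R^{2j}$ lies in the subspace
\[
\textstyle\sum u_i=\sum v_i=0,\qquad u_i=v_i\quad(i>t),
\]
which has dimension $j+t-2$. Prescribing the nonzero value $c$ of a linear form confines it to an affine subspace of dimension $j+t-3$. Such a subspace projects injectively onto some $j+t-3$ coordinates, so there are $O(H^{j+t-3})$ choices for $(\bu,\bv)$. Finally, as $t\le j\le k$,
\[
N^{j-t}z^{2t-2}H^{j+t-3}\le N^{2j-3+d\epsilon}z^{d-2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:var}}

As $\#\Phi_j\ll N^jH^{j-1}$, the pairs $\phi=\psi$ contribute $O(N^{-1+k\epsilon})$ in Lemma \ref{lem:poisson}. Let $B(c,z,g)$ be the supremum of $|I(\phi)|$ over all $\phi$ of the form \eqref{eq:form} with $\phi(0)=0$. By Lemma \ref{lem:count},
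\begin{equation}\label{eq:master}
\Var(f,N)\ll N^{-1+k\epsilon}+N^{-3+d\epsilon}\sum_{0<|c|\le2H}\ \sum_{1\le g<z\le N}z^{d-2}B(c,z,g).
\end{equation}
Lemma \ref{lem:key} bounds the sum over $c,g,z$ by a constant times
\[
\sum_{1\le c\le2H}c^{-1/d}\sum_{g\le N}\frac1g\sum_{z\le N}z^{d-1-A/d}\ll H^{1-1/d}\bigl(1+N^{d-A/d}\bigr)(\log N)^2 .
\]
Hence
\[
\Var(f,N)\ll N^{(d+2)\epsilon}\bigl(N^{-1}+N^{d-2-(A+1)/d}\bigr).
\]
The last exponent is negative exactly when $A>d(d-2)-1=4k^2-4k-1$. Taking $\epsilon$ small completes the proof. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:ae}

The half-line $(4k^2-4k-1,\infty)$ is a countable union of intervals $\J$ to which Theorem \ref{thm:var} applies. It remains to prove the following standard fact (compare \cite[\S7]{TY}).

\begin{prop}\label{prop:ae}
Let $\rho>0$, and suppose that $\Var(f,N)\ll N^{-\rho}$ for every $f\in C_c^\infty(\R^{k-1})$. Then the $k$-level correlation function is Poissonian for almost every $\alpha\in\J$.
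\end{prop}

\begin{proof}
For each integer $r\ge1$, fix $\chi_r\in C_c^\infty(\R^{k-1})$ with $0\le\chi_r\le1$ and $\chi_r=1$ on $[-r,r]^{k-1}$. Let $\mathcal F$ be the countable family of functions $P\chi_r$, where $P$ is a polynomial with rational coefficients. Put $N_s=s^q$ for an integer $q>1/\rho$. Then $\sum_s\Var(F,N_s)<\infty$ for each $F\in\mathcal F$, so the integrands in this sum tend to zero almost everywhere. As $C_k(N)\to1$, almost every $\alpha\in\J$ satisfies
\[
R_k(F,\alpha,N_s)\to\int F\qquad\text{for all }F\in\mathcal F .
\]

Fix such an $\alpha$. By linearity it suffices to treat a continuous $f\ge0$, supported in $[-r/2,r/2]^{k-1}$ for some $r$. Given a rational $\eta>0$, use the Weierstrass approximation theorem to choose $P$ with $|P-f|<\eta$ on the support of $\chi_r$. Put $F_\pm=(P\pm2\eta)\chi_r\in\mathcal F$. By uniform continuity, for all $\theta$ close enough to $1$,
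\[
F_-(\by)\le f(\theta\by)\le F_+(\by)\qquad(\by\in\R^{k-1}).
\]
Let $N_s\le N<N_{s+1}$. For large $s$ we may take $\theta=N/N_s$ and $\theta=N/N_{s+1}$. Since $f\ge0$ and $\X(N)$ increases with $N$, we obtain
\[
N_sR_k(F_-,\alpha,N_s)\le NR_k(f,\alpha,N)\le N_{s+1}R_k(F_+,\alpha,N_{s+1}).
\]
Thus all limit points of $R_k(f,\alpha,N)$ lie in the interval $[\int F_-,\int F_+]$. This interval contains $\int f$ and has length $4\eta\int\chi_r$. Let $\eta\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:wider}}\label{sec:wider}

Our phases vanish at $\alpha=0$, which Lemma \ref{lem:key} does not use. We exploit this by passing to partial sums of the coefficients, as in Laguerre's extension of Descartes' rule of signs (see \cite[Part V]{PS}).

\begin{lem}\label{lem:wider}
If $\phi$ is as in \eqref{eq:form} and $\phi(0)=0$, then
\[
I(\phi)\ll(z/g)^{d/(d-1)}(|c|z^A)^{-1/(d-1)} .
\]
\end{lem}

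\begin{proof}
Suppose that $|\phi-\phi(a)|\le1$ on an interval $[a,a+(d-1)h]\subseteq\J$, where $h>0$. Then $h\le1$, and on this interval the function
\[
F(\alpha):=\frac{\phi(\alpha)-\phi(a)}{\alpha}=\int_0^z\sigma(w)w^{\alpha-1}\dd w,\qquad
\sigma(w):=c+\sum_{i:\,z_i>w}c_i-\phi(a)\mathbf 1_{w<1},
\]
is at most $1$ in absolute value. For $w<\min z_i$, the condition $\phi(0)=0$ gives $\sigma(w)=-\phi(a)\mathbf 1_{w<1}$. So $\sigma$ does not change sign within any of the intervals into which the $z_i$ cut $(0,z)$, and it equals $c$ on the last one. We can therefore choose $S\subseteq\{1,\dots,d-1\}$ such that
\[
c\,\sigma(w)\prod_{i\in S}(w-z_i)\ge0\qquad\text{for almost every }w\in(0,z).
\]

Apply to $F$ the operators $D_i$ from \eqref{eq:D} with $i\in S$. Each multiplies the integrand by $(w/z_i)^h-1$, which has the sign of $w-z_i$. The new integrand has constant sign, so we may discard all $w<z-g/2$. In the remaining range $w\ge z/2\ge1$, and each factor is at least $hg/(2z)$. As $hg/(2z)\le1$, we find
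\[
2^{d-1}\ge\Bigl|\Bigl(\prod_{i\in S}D_i\Bigr)F(a)\Bigr|\ge|c|\,\frac g2\Bigl(\frac z2\Bigr)^{A-1}\Bigl(\frac{hg}{2z}\Bigr)^{d-1}.
\]
Thus $h\ll(z/g)^{d/(d-1)}(|c|z^A)^{-1/(d-1)}$.

Let $\ell$ be a sufficiently large constant multiple of this bound. Then $\phi$ varies by more than $1$ on every closed subinterval of $\J$ of length $\ell$. By the mean value theorem, each such interval contains a point where $|\phi'|\ge1/\ell$. Lemma \ref{lem:first} gives $I(\phi)\ll\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wider}]
By Lemma \ref{lem:wider}, the sum over $c,g,z$ in \eqref{eq:master} is
\[
\ll H^{1-1/(d-1)}\sum_{z\le N}z^{d-1-(A-1)/(d-1)},
\]
the sum over $g$ being convergent. Consequently
\[
\Var(f,N)\ll N^{(d+2)\epsilon}\bigl(N^{-1}+N^{d-2-A/(d-1)}\bigr).
\]
For small $\epsilon$ this is a power saving whenever $A>(d-1)(d-2)=4k^2-6k+2$. Proposition \ref{prop:ae} then gives the almost everywhere statement.
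\end{proof}

\end{document}
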